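\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\eff}{\varepsilon^{\mathrm{eff}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\rI}{\mathrm I}
\newcommand{\rB}{\mathrm B}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

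\title{Uniform stability and optimal error estimates for the homogenization
of Maxwell's equations in plasmonic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-harmonic Maxwell equations in a dielectric that contains a
$d$-periodic array of sheets with surface conductivity of order $d$. Maier,
Margetis and Mellet proved that the fields converge weakly to a homogenized
limit if both the host and the sheets absorb energy. We replace this
hypothesis by a half-plane condition that admits a lossless host, and we
prove strong convergence, with a corrector for the electric field. The sheets
may be Lipschitz surfaces with edges, and the material tensors need only be
bounded and measurable in the fast variable. In $C^{1,1}$ domains the error
is $O(d)$ for the magnetic field and $O(\sqrt d)$ for the corrected electric
field, and both orders are optimal. In Lipschitz domains the error is
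$O(d^\alpha)$ for some $\alpha>0$, which can be arbitrarily small even in a
cube. For flat sheets with constant passive scalar parameters, the half-plane
condition is also necessary for homogenization.
\end{abstract}

\section{Introduction}

A stack of atomically thin conductors, such as graphene, embedded in a
dielectric responds to long waves like a homogeneous anisotropic medium. The
conductivity of the sheets is tunable, so the permittivity of this medium can
be made small or indefinite \cite{MVK,MMKLM}. To use such an effective
description, one has to know for which materials it is valid and how large
its error is at a given spacing $d$.

For layered structures the description was justified by Maier, Margetis and
Mellet \cite{MMM}. Their main theorem gives weak $L^2$ convergence of the
fields as $d\to0$. It requires a strictly absorbing host, a strictly
absorbing Lipschitz surface conductivity, and sheets that are planes or
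smooth graphs. It gives no error bound.

In this paper we strengthen the conclusion, weaken the hypotheses, and
examine how far either can be pushed.
\begin{itemize}
\item We prove stability, uniformly for small $d$, under a half-plane
condition on the material parameters (Theorem~\ref{thm:stab}). The host may
be lossless and the sheets may have edges.
\item We show that the magnetic field converges strongly. After correction,
so does the electric field, both in the bulk and on the sheets
(Theorem~\ref{thm:conv}).
\item We obtain an algebraic rate in every Lipschitz domain, and the rates
$d$ and $\sqrt d$ in $C^{1,1}$ domains (Theorem~\ref{thm:rates}).
\item We show that these two rates are optimal, that no exponent works for
all Lipschitz domains and materials, and that the half-plane condition cannot
be weakened for flat sheets (Theorem~\ref{thm:sharp}).
\end{itemize}

\subsection{Problem formulation}

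Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal
$\nu$, let $Y=[0,1)^3$, and let $S$ be a $\Z^3$-periodic surface. The sheets
occupy a set $\Sigma^d$ that equals $dS\cap\Omega$, except possibly near
$\pa\Omega$. The permittivity and the surface conductivity are
\[
\e^d(x)=\e(x,x/d),\qquad \sigma^d(x)=d\,\sigma(x,x/d),
\]
with $\e$ and $\sigma$ periodic in the second variable. Given constants
$\omega,\mu,\lambda>0$ and a current $J$, the problem of \cite{MMM} is
\begin{equation}\label{eq:maxwell}
\begin{cases}
\curl E^d=i\omega\mu H^d&\text{in }\Omega,\\
\curl H^d=-i\omega\e^dE^d+\sigma^dE^d_T\,\delta_{\Sigma^d}+J&\text{in }\Omega,\\
H^d\times\nu=\lambda E^d_T&\text{on }\pa\Omega.
\end{cases}
\end{equation}
The subscript $T$ denotes the tangential part.

\subsection{Main result}

The homogenized fields $(\cE,\cH)$ solve \eqref{eq:maxwell} without sheets
and with the permittivity
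\begin{equation}\label{eq:eff}
\eff(x)\xi=\int_Y\e(x,y)(\xi+\na_y\chi_\xi)\dd y
+\frac i\omega\int_{S\cap Y}\sigma(x,y)(\xi+\na_y\chi_\xi)_T\dd o_y,
\qquad\xi\in\C^3,
\end{equation}
where $\chi_\xi$ solves the cell problem \eqref{eq:cell}. This is the tensor
found in \cite{MMM}. We assume that the medium is passive and that, for some
$\tau\in\R$ and $c>0$,
\begin{equation}\label{eq:half}
\Im\e+\tau\Re\e\ge c,\qquad \Re\sigma-\tau\Im\sigma\ge c .
\end{equation}
For scalars, this says that $\e$ and $i\sigma/\omega$ stay in a common
half-plane, away from its boundary. The case treated in \cite{MMM} is
$\tau=0$. For a $C^{1,1}$ domain and parameters that are Lipschitz in $x$,
we prove
\[
\|H^d-\cH\|_{L^2}\le Cd\,\|J\|_{H(\dive)},\qquad
\|E^d-\cM^d\cE\|_{L^2}\le C\sqrt d\,\|J\|_{H(\dive)} .
\]
Here $\cM^d\cE$ is the two-scale field $\cE+\na_y\chi_{\cE}$, averaged over a
distance $d$ in the slow variable. Away from $\pa\Omega$ the second error is
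$O(d)$ as well.

\subsection{Novelty and application}

The usual model of a plasmonic crystal has a transparent host, $\e\ge c$, and
lossy Drude sheets, $\Re\sigma\ge c$. It is excluded in \cite{MMM}, but it
satisfies \eqref{eq:half} with a small $\tau>0$. Our results therefore cover
it, whatever the signs of the eigenvalues of $\Re\eff$. They also cover
ribbons, discs and tubes.

If the loss in flat Drude sheets is removed too, homogenization fails. This
happens even when $\eff$ is positive definite. The cause is a plasmon of
wavelength comparable to $d$, which the cell problem does not detect.

\subsection{On past works}

The closest works are \cite{MMM} and the paper of Amirat and Shelukhin
\cite{AS}, who treat currents on closed interfaces. Both use two-scale
convergence. Sheets with edges are homogenized by formal expansions in
\cite{MMKLM}, and the spectrum of the cell problem is analyzed in \cite{LLM}.
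We know of no earlier error estimate for \eqref{eq:maxwell}.

Without sheets, corrector results are given in \cite{WK,CH}, and
sign-changing coefficients are homogenized in \cite{BCRR}. Suslina \cite{Su1}
obtained the order $\sqrt d$ in $C^{1,1}$ domains for positive coefficients,
a perfectly conducting boundary and a non-real frequency. For constant
permeability and zero electric current, she obtained the order $d$ for the
magnetic field \cite{Su2}. Whole-space estimates for Maxwell's equations on
periodic measures are proved in \cite{CD}. An error estimate for a scalar
problem with a surface Laplacian is proved in \cite{AG}.

Several of our tools are borrowed. Flux correctors, boundary cutoffs and
duality are the standard route to rates for elliptic equations
\cite{Gr,ZP,Shen}, and averaging in the slow variable is used in \cite{Se}.
Rotated coercivity for Maxwell's equations is studied in \cite{CM}. The
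arguments in the appendices adapt \cite{BBCD} and \cite{NW}. Our
counterexamples start from the Bloch waves of a layered medium (cf.\
\cite{MVK}) and from classical corner singularities \cite{KMR}.

\subsection{Outline}

Section~\ref{sec:setting} gives the weak formulation and the theorems.
Section~\ref{sec:conv} derives stability and convergence from one consistency
estimate. The rates are proved in Section~\ref{sec:rates}, and their
sharpness in Section~\ref{sec:sharp}. Section~\ref{sec:concl} lists what
remains open. The appendices contain a density lemma and a uniqueness lemma.

\section{Homogenization of structures with conducting sheets}
\label{sec:setting}

We call $\Gamma\subset\R^3$ a \emph{Lipschitz sheet} if each point of
$\overline\Gamma$ has a neighborhood $U$ in which, in suitable Cartesian
coordinates,
\[
\Gamma\cap U=\{(y',h(y')):y'\in D\}\cap U .
\]
Here $h:\R^2\to\R$ is Lipschitz, and $D$ is either $\R^2$ or the open
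epigraph of a Lipschitz function. The set $\Gamma$ need not be connected.

Let $S$ be a periodic Lipschitz sheet. Put
$\rho(x)=\operatorname{dist}(x,\pa\Omega)$ and
$\Omega_t=\{x\in\Omega:\rho(x)<t\}$, and fix $N\ge1$. We let $\Sigma^d$ be
any relatively open subset of $dS\cap\Omega$ that contains
$dS\cap(\Omega\setminus\Omega_{Nd})$. The flat and the curved configurations
of \cite{MMM} are of this form.

\subsection{Function spaces}

We combine bulk and surface integrals in the measures
\[
\mathrm dm=\mathrm dy+\mathrm do_y|_S\quad\text{on }\R^3,\qquad
\mathrm dm^d=\mathrm dx+d\dd o_x|_{\Sigma^d}\quad\text{on }\Omega .
\]
On a sheet, a vector field is always represented by its tangential trace. We
write $\|u\|_U$ for the norm of $L^2(U)$ and $\|u\|_{d,U}$ for that of
$L^2(U,m^d)$, and we omit $U$ if $U=\Omega$. We set $\mathrm dm^0=\mathrm dx$.
As in \cite{MMM},
\begin{gather*}
X^0=\{u\in H(\curl;\Omega):u_T\in L^2(\pa\Omega)\},\qquad
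X^d=\{u\in X^0:u_T\in L^2(\Sigma^d)\},\\
\|u\|_{X^d}^2=\|u\|_d^2+\|\curl u\|^2+\|u_T\|_{L^2(\pa\Omega)}^2 .
\end{gather*}
The cell space $V$ consists of the periodic $\psi\in H^1_{\rm loc}(\R^3)$
with mean zero and $(\na\psi)_T\in L^2(S\cap Y)$. It is a Hilbert space with
norm $\|\na\psi\|_{L^2(Y,m)}$, and this norm controls $\|\psi\|_{L^2(Y,m)}$.
We also use the weak norm
\[
\|u\|_*=\sup\Big\{\Big|\int_\Omega u\cdot G\dd x\Big|:
\|G\|_{H(\dive;\Omega)}\le1\Big\}.
\]
All dot products and forms are bilinear. For a matrix $M$, we put
$\Re M=(M+M^*)/2$ and $\Im M=(M-M^*)/2i$.

\subsection{Weak formulation}

Define $A(x,y)=\e(x,y)$ for $y\notin S$ and
$A(x,y)=\frac i\omega\sigma(x,y)$ for $y\in S$. In the second case $A$ acts
on the tangent plane.

\medskip\noindent
{\bf Assumptions.}
\begin{itemize}
\item[(A1)] $A$ is a bounded Borel function on $\overline\Omega\times\R^3$,
periodic in $y$, and as $d\to0$,
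\[
\varpi(d):=d+\sup\{|A(x,y)-A(x',y)|:|x-x'|\le4d,\ y\in Y\}\to0 .
\]
\item[(A2)] $\Im A\ge0$, and $\Im A+\tau\Re A\ge c$ for some constants
$\tau\in\R$ and $c>0$.
\item[(A3)] If $\tau>0$, then $A$ is Lipschitz in $x$, uniformly in $y$.
\end{itemize}
Assumption (A2) is passivity together with \eqref{eq:half}. The continuity in
(A1) gives a meaning to $\e(x,x/d)$; some hypothesis of this kind is implicit
in \cite{MMM}. Assumption (A3) serves only to prove uniqueness for the
homogenized problem.

By (A2) and the Lax--Milgram theorem, for each $x$ and $\xi\in\C^3$ there is
a unique $\chi_\xi(x,\cdot)\in V$ with
\begin{equation}\label{eq:cell}
\int_YA(x,y)(\xi+\na_y\chi_\xi)\cdot\na\psi\dd m=0
\qquad\forall\psi\in V .
\end{equation}
Moreover, $\|\chi_\xi(x,\cdot)\|_V\le C|\xi|$ and
\begin{equation}\label{eq:chicont}
\|\chi_\xi(x,\cdot)-\chi_\xi(x',\cdot)\|_V
\le C|\xi|\sup_y|A(x,y)-A(x',y)| .
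\end{equation}
Put $\Pi(x,y)\xi=\xi+\na_y\chi_\xi(x,y)$. Then \eqref{eq:eff} reads
$\eff\xi=\int_YA\Pi\xi\dd m$, and \eqref{eq:cell} gives
\[
\eff\xi\cdot\bar\xi=\int_YA\Pi\xi\cdot\overline{\Pi\xi}\dd m .
\]
Since $\int_Y|\Pi\xi|^2\dd y\ge|\xi|^2$, the tensor $\eff$ satisfies (A2). By
\eqref{eq:chicont} it inherits the continuity of $A$ in $x$.

Let $A^d(x)=A(x,x/d)$ for $d>0$, and let $A^0=\eff$. For $d\ge0$ define
\begin{align*}
b^d(u,v)&=\int_\Omega A^du\cdot v\dd m^d,\\
a^d(u,v)&=\frac1\mu\int_\Omega\curl u\cdot\curl v\dd x-\omega^2b^d(u,v)
-i\omega\lambda\int_{\pa\Omega}u_T\cdot v_T\dd o_x .
\end{align*}
The weak form of \eqref{eq:maxwell} is
\begin{equation}\label{eq:weak}
E^d\in X^d,\qquad a^d(E^d,v)=i\omega\int_\Omega J\cdot v\dd x
\quad\forall v\in X^d,
\end{equation}
with $H^d=(i\omega\mu)^{-1}\curl E^d$. The case $d=0$ defines $(\cE,\cH)$.

The transposed tensor $A^\top$ also satisfies (A1)--(A3). Testing each of the
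two cell problems with the solution of the other shows that its effective
tensor is $(\eff)^\top$. Hence everything that we prove for $a^d(u,v)$ also
holds for the transposed form $a^d(v,u)$. Objects built from $A^\top$ carry a
tilde.

\subsection{Main theorems}

Assumptions (A1)--(A3) are in force in the first three theorems. Their
constants do not depend on $d$ or on the source.

\begin{theorem}\label{thm:stab}
There are $d_0,C>0$ such that, for $0\le d<d_0$ and every $\ell\in(X^d)'$,
exactly one $u\in X^d$ satisfies $a^d(u,\cdot)=\ell$. Moreover,
$\|u\|_{X^d}\le C\|\ell\|_{(X^d)'}$.
\end{theorem}

For $Z\in L^2(\Omega;\C^3)$, the averaged two-scale field is
\[
\cM^dZ(x)=\frac1{|B_d(x)\cap\Omega|}\int_{B_d(x)\cap\Omega}
\Pi(z,x/d)Z(z)\dd z .
\]
The averaging is needed because $\Pi$ may be unbounded. We measure the error
by
\[
\cR^d=\|E^d-\cM^d\cE\|_d+\|H^d-\cH\|
+\|(E^d-\cE)_T\|_{L^2(\pa\Omega)}+\|E^d-\cE\|_* .
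\]

\begin{theorem}\label{thm:conv}
For every $J\in L^2(\Omega;\C^3)$ we have $\cR^d\to0$ as $d\to0$. In
particular, $H^d\to\cH$ strongly and $E^d\rightharpoonup\cE$ weakly in $L^2$.
\end{theorem}

\begin{theorem}\label{thm:rates}
Suppose that $A$ is Lipschitz in $x$, uniformly in $y$. Let
$J\in H(\dive;\Omega)$ and $0<d<d_0$.
\begin{itemize}
\item[(a)] There is $\alpha>0$, independent of $J$, such that
$\cR^d\le Cd^\alpha\|J\|_{H(\dive)}$. If $\cE\in H^1(\Omega)$, then
$\cR^d\le C\sqrt d\,\|\cE\|_{H^1}$.
\item[(b)] If $\Omega$ is of class $C^{1,1}$, then
$\cR^d\le C\sqrt d\,\|J\|_{H(\dive)}$. For each $\Omega'\Subset\Omega$ we
also have
\[
\|H^d-\cH\|+\|E^d-\cE\|_*+\|E^d-\cM^d\cE\|_{d,\Omega'}
\le C_{\Omega'}\,d\,\|J\|_{H(\dive)} .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $S=\R^2\times\Z$ and $\Sigma^d=dS\cap\Omega$.
\begin{itemize}
\item[(a)] Let $\e$ and $\sigma$ be nonzero scalar constants with $\Im\e\ge0$
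and $\Re\sigma\ge0$. Then (A2) fails exactly when $\e$ and $i\sigma/\omega$
are real and of opposite signs. In that case, for every $\Omega$ and every
sequence $d_n\to0$, there is $J\in L^2$ for which \eqref{eq:weak} has no
sequence of solutions $E^{d_n}$ that is bounded in $L^2$.
\item[(b)] There are a smooth domain, smooth scalar parameters that satisfy
(A2) with $\tau=0$, a smooth $J$ and $c>0$ such that, for small $d$,
\[
\|H^d-\cH\|\ge cd,\qquad\|E^d-\cE\|_*\ge cd,\qquad
\|E^d-\cM^d\cE\|\ge c\sqrt d .
\]
\item[(c)] For every $\alpha>0$ there are a cube $\Omega$, a constant
$\sigma$ with $\Re\sigma>0$, and $J\in H(\dive;\Omega)$ such that, with
$\e=1$, we have $d^{-\alpha}\|E^d-\cM^d\cE\|\to\infty$ as $d\to0$.
\end{itemize}
\end{theorem}

Thus, for flat sheets with nonzero constant passive scalar parameters, the
solutions converge weakly for every $J\in L^2$ if and only if (A2) holds.

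\section{Prerequisites and proofs of Theorems \ref{thm:stab} and
\ref{thm:conv}}\label{sec:conv}

\subsection{Traces and decompositions}

For $k\in\Z^3$, let $Q_k=d(k+(-1,1)^3)$ and $Q_k^*=d(k+(-2,2)^3)$. Rescaling
the trace inequality gives
\begin{equation}\label{eq:trace}
\|w\|_{d,Q_k\cap\Omega}\le C(\|w\|_{Q_k}+d\|\na w\|_{Q_k}),
\qquad w\in H^1(Q_k).
\end{equation}
Extend $w\in H^1(\Omega)$ to $\R^3$ by an operator that is bounded on both
$L^2$ and $H^1$. The $L^2$ norm of the extension within distance $t$ of
$\pa\Omega$ is at most $C\sqrt t\,\|w\|_{H^1}$. Summing \eqref{eq:trace}, we
find for $0\le d\le1$ and $t\ge d$ that
\begin{equation}\label{eq:trace2}
\|w\|_d\le C(\|w\|+d\|w\|_{H^1}),\qquad
\|w\|_{d,\Omega_t}\le C\sqrt t\,\|w\|_{H^1}.
\end{equation}
In particular, $H^1(\Omega;\C^3)$ embeds in $X^d$ uniformly in $d$.

On any bounded Lipschitz domain there are bounded linear maps $R$ and $\Phi$,
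from $H(\curl;\Omega)$ to $H^1(\Omega;\C^3)$ and $H^1(\Omega)$ respectively,
such that
\begin{equation}\label{eq:decomp}
u=Ru+\na\Phi u ;
\end{equation}
see \cite{CMc}. On a Lipschitz surface, the tangential trace of a gradient
$\na p$ is the surface gradient of the trace of $p$ \cite{BCS}. Thus
$u\in X^0$ implies $\|\Phi u\|_{H^1(\pa\Omega)}\le C\|u\|_{X^0}$.

The next two lemmas are proved in the appendices.

\begin{lemma}\label{lem:dense}
Let $\Gamma$ be a Lipschitz sheet, and let $v\in H(\curl;\R^3)$ have compact
support and $v_T\in L^2(\Gamma)$. Then there are $v_n\in C_c^\infty$,
supported in any prescribed neighborhood of $\operatorname{supp}v$, with
$v_n\to v$ in $H(\curl)$ and $(v_n)_T\to v_T$ in $L^2(\Gamma)$. Moreover,
$C^\infty(\overline\Omega;\C^3)$ is dense in $X^0$.
\end{lemma}

\begin{lemma}\label{lem:unique}
If $u\in X^0$ and $a^0(u,\cdot)=0$, then $u=0$.
\end{lemma}

\subsection{A consistency estimate}

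Fix $0\le\theta\in C_c^\infty((-1,1)^3)$ with $\sum_k\theta(y-k)=1$, and put
$\theta_k(x)=\theta(x/d-k)$. Let $\cK$ be the set of $k$ for which
$\overline{Q_k^*}\subset\{x\in\Omega:\rho>Nd\}$. For $Z\in L^2(\Omega;\C^3)$
and $k\in\cK$, let $Z_k$ be the mean of $Z$ over $Q_k$, and let
$\chi_k=\chi_{Z_k}(dk,\cdot)$. We define
\[
K^dZ(x)=d\sum_{k\in\cK}\theta_k(x)\chi_k(x/d),\qquad W^dZ=Z+\na K^dZ .
\]
The fields $W^dZ$ and $Z$ have the same curl and agree near $\pa\Omega$.

Let $\Lambda=\Omega_{(N+8)d}$ and $\Lambda^+=\Omega_{(N+12)d}$. The interior
error and the boundary error are controlled by
\[
\rI(Z)=\varpi(d)\|Z\|+d\|\na Z\|_{\Omega\setminus\Omega_d},\qquad
\rB(Z)=\|Z\|_{d,\Lambda^+}.
\]
For $Z\in H^1(\Omega)$, estimate \eqref{eq:trace2} gives
\begin{equation}\label{eq:IB}
\rI(Z)\le C\varpi(d)\|Z\|_{H^1},\qquad\rB(Z)\le C\sqrt d\,\|Z\|_{H^1}.
\end{equation}

\begin{proposition}\label{prop:cons}
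For $Z\in L^2(\Omega;\C^3)$,
\begin{equation}\label{eq:P1}
d^{-1}\|K^dZ\|+\|\na K^dZ\|_{X^d}+\|\cM^dZ\|_d\le C\|Z\| .
\end{equation}
For $Z\in X^d\cap H^1_{\rm loc}(\Omega)$ and $v\in X^d$,
\begin{gather}
\|W^dZ-\cM^dZ\|_{d,\Omega\setminus\Lambda}\le C\,\rI(Z),\qquad
\|W^dZ\|_{d,\Lambda}+\|\cM^dZ\|_{d,\Lambda}\le C\,\rB(Z),\label{eq:P2}\\
|a^d(W^dZ,v)-a^0(Z,v)|
\le C\big(\rI(Z)\|v\|_{X^d}+\rB(Z)\|v\|_{d,\Lambda}\big).\label{eq:P3}
\end{gather}
\end{proposition}

We postpone the proof to Section~\ref{sec:consproof}.

\subsection{Stability and convergence}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $u\in X^d$. Applying (A2) to $-\Im a^d(u,\bar u)-\tau\Re a^d(u,\bar u)$
gives
\begin{equation}\label{eq:gard}
c\omega^2\|u\|_d^2+\omega\lambda\|u_T\|^2_{L^2(\pa\Omega)}
\le(1+|\tau|)\,|a^d(u,\bar u)|+\frac\tau\mu\|\curl u\|^2 .
\end{equation}
Since $\curl Ru=\curl u$, we also have
\[
\frac1\mu\|\curl u\|^2=a^d(u,\overline{Ru})+\omega^2b^d(u,\overline{Ru})
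+i\omega\lambda\int_{\pa\Omega}u_T\cdot\overline{Ru}\dd o_x .
\]
By \eqref{eq:trace2}, $\|Ru\|_{X^d}\le C\|u\|_{X^d}$. The two relations
therefore yield
\begin{equation}\label{eq:apriori}
\|u\|_{X^d}\le C\big(\|a^d(u,\cdot)\|_{(X^d)'}+\|Ru\|_d
+\|Ru\|_{L^2(\pa\Omega)}\big).
\end{equation}

We claim that the last two terms can be dropped for all small $d\ge0$. If
not, there are $d_n\to0$, either all positive or all zero, and fields $u_n$
with
\[
\|u_n\|_{X^{d_n}}=1,\qquad\|a^{d_n}(u_n,\cdot)\|_{(X^{d_n})'}\to0 .
\]
Along a subsequence, $u_n\rightharpoonup u$ in $X^0$. Let
$Z\in C^\infty(\overline\Omega;\C^3)$. If $d_n>0$, the fields
$\widetilde W^{d_n}Z$ are bounded in $X^{d_n}$ by \eqref{eq:P1}. The
transposed version of \eqref{eq:P3}, together with \eqref{eq:IB}, gives
\[
a^0(u_n,Z)=a^{d_n}(u_n,\widetilde W^{d_n}Z)+o(1)\to0 .
\]
If $d_n=0$, this limit is immediate. Hence $a^0(u,Z)=0$, and $u=0$ by
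Lemmas~\ref{lem:dense} and~\ref{lem:unique}.

It follows that $Ru_n\rightharpoonup0$ in $H^1$. By compactness, $Ru_n\to0$
in $L^2(\Omega)$ and in $L^2(\pa\Omega)$, and then $\|Ru_n\|_{d_n}\to0$ by
\eqref{eq:trace2}. This contradicts \eqref{eq:apriori} and proves the claim.

So $u\mapsto a^d(u,\cdot)$ is uniformly bounded below. The same is true of
its transpose, and the map is therefore onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $Z\in X^d\cap H^1_{\rm loc}(\Omega)$. Since $X^d\subset X^0$, we have
$a^d(E^d,v)=a^0(\cE,v)$ for $v\in X^d$. Thus
\[
a^d(E^d-W^dZ,v)=a^0(\cE-Z,v)+a^0(Z,v)-a^d(W^dZ,v).
\]
By Theorem~\ref{thm:stab} and \eqref{eq:P3}, the norm $\|E^d-W^dZ\|_{X^d}$ is
bounded by the right-hand side of \eqref{eq:cea} below. We combine this with
\eqref{eq:P2} and with the following consequences of \eqref{eq:P1}:
\[
\|\cM^d(\cE-Z)\|_d\le C\|\cE-Z\|,\qquad
\|W^dZ-Z\|_*\le\|K^dZ\|\le Cd\|Z\| .
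\]
The result is
\begin{equation}\label{eq:cea}
\cR^d\le C\big(\|\cE-Z\|_{X^0}+\rI(Z)+\rB(Z)\big).
\end{equation}
For smooth $Z$, \eqref{eq:IB} gives $\limsup_{d\to0}\cR^d\le
C\|\cE-Z\|_{X^0}$, which is arbitrarily small by Lemma~\ref{lem:dense}.
Finally, $E^d$ is bounded in $L^2$ and converges in $\|\cdot\|_*$, so it
converges weakly.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cons}}\label{sec:consproof}

For periodic $f$ we write $f^d(x)=f(x/d)$, so that
$\|f^d\|_{d,Q_k}\le Cd^{3/2}\|f\|_{L^2(Y,m)}$. Sums over $k$ run over $\cK$.

\emph{Step 1: the flux corrector.} For fixed $x$ and $\xi$, consider the
periodic vector measure
\[
F=A(x,\cdot)\Pi(x,\cdot)\xi\;m-\eff(x)\xi\dd y .
\]
It belongs to the periodic space $H^{-1}$ by the trace inequality. It has
mean zero by \eqref{eq:eff}, and it is divergence free by \eqref{eq:cell}.
Hence $F=\curl_y\Theta_\xi$, where
\[
\Theta_\xi(x,y)=\sum_{n\in\Z^3\setminus\{0\}}
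\frac{i\,n\times\widehat F_n}{2\pi|n|^2}\,e^{2\pi in\cdot y},\qquad
\|\Theta_\xi(x,\cdot)\|_{L^2(Y)}\le C|\xi| .
\]
The field $\Theta_\xi$ is linear in $\xi$ and satisfies \eqref{eq:chicont}
with $L^2(Y)$ in place of $V$.

Put $A_k=A(dk,\cdot)$, $\pi_k=Z_k+\na\chi_k$ and
$\Theta_k=\Theta_{Z_k}(dk,\cdot)$. After rescaling, $F=\curl_y\Theta_\xi$
becomes
\begin{equation}\label{eq:flux}
\int\theta_kA_k^d\pi_k^d\cdot v\dd m^d-\int\theta_k\eff(dk)Z_k\cdot v\dd x
=d\int\Theta_k^d\cdot\curl(\theta_kv)\dd x
\end{equation}
for smooth $v$. Lemma~\ref{lem:dense}, applied to $\theta_kv$, extends this
identity to all $v\in X^d$.

\emph{Step 2: size estimates.} The triple
$U_k=(Z_k,\chi_k,\Theta_k)\in\C^3\times V\times L^2(Y)$ satisfies
\begin{equation}\label{eq:size}
d^{3/2}\|U_k\|\le C\|Z\|_{Q_k}.
\end{equation}
The cubes have bounded overlap, $d|\na\theta_k|\le C$, and every $Q_k$ with
$k\in\cK$ that meets $\Lambda$ lies in $\Lambda^+$. So \eqref{eq:size} gives
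the bounds for $K^dZ$ in \eqref{eq:P1} and the bound for $W^dZ$ on $\Lambda$.

Next, $|B_d(x)\cap\Omega|\ge cd^3$ for $x\in\Omega$. For $U\subset\Omega$,
let $U'$ be the $d$-neighborhood of $U$ in $\Omega$. Jensen's inequality and
Fubini's theorem give
\[
\|\cM^dZ\|_{d,U}^2\le Cd^{-3}\int_{U'}\int_{B_d(z)\cap\Omega}
|\Pi(z,x/d)Z(z)|^2\dd m^d(x)\dd z\le C\|Z\|_{U'}^2 .
\]
This proves \eqref{eq:P1} and the second part of \eqref{eq:P2}.

\emph{Step 3: interior cubes.} Suppose that $Q_l$ meets
$\Omega\setminus\Lambda$. Then every $k$ with $|k-l|_\infty\le1$ belongs to
$\cK$, so $\sum\theta_k=1$ and $\sum\na\theta_k=0$ on $Q_l$. Put
\[
\epsilon_l=\varpi(d)\|Z\|_{Q_l^*}+d\|\na Z\|_{Q_l^*}.
\]
Summing over such $l$ gives $\sum_l\epsilon_l^2\le C\,\rI(Z)^2$. By
Poincar\'e's inequality, \eqref{eq:trace} and \eqref{eq:chicont},
\begin{equation}\label{eq:osc}
\|Z-Z_l\|_{Q_l^*}+\|Z-Z_l\|_{d,Q_l}
+d^{3/2}\max_{|k-l|_\infty\le1}\|U_k-U_l\|\le C\epsilon_l .
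\end{equation}
On $Q_l$ we have
\[
W^dZ-\pi_l^d=(Z-Z_l)+\sum_k\theta_k(\na\chi_k-\na\chi_l)^d
+d\sum_k(\chi_k-\chi_l)^d\,\na\theta_k .
\]
Therefore
\begin{equation}\label{eq:Wpi}
\|W^dZ-\pi_l^d\|_{d,Q_l}\le C\epsilon_l .
\end{equation}
Arguing as in Step~2, we also get
\[
\|\cM^dZ-\pi_l^d\|_{d,Q_l}^2\le C\int_{Q_l^*}
\|\Pi(z,\cdot)Z(z)-\Pi(dl,\cdot)Z_l\|^2_{L^2(Y,m)}\dd z\le C\epsilon_l^2 .
\]
Summation over $l$ gives the first part of \eqref{eq:P2}.

\emph{Step 4: the residual.} The curl terms and the boundary terms cancel in
$a^d(W^dZ,v)-a^0(Z,v)$, so this difference equals
$-\omega^2(b^d(W^dZ,v)-b^0(Z,v))$. Summing \eqref{eq:flux} over $k$ gives
\[
b^d(W^dZ,v)-b^0(Z,v)=\int g_1\cdot v\dd m^d+\int g_2\cdot v\dd x
+d\int\sum_k\theta_k\Theta_k^d\cdot\curl v\dd x,
\]
where
\[
g_1=A^dW^dZ-\sum_k\theta_kA_k^d\pi_k^d,\qquad
g_2=\sum_k\theta_k\eff(dk)Z_k-\eff Z+d\sum_k\Theta_k^d\times\na\theta_k .
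\]
By \eqref{eq:size}, the last integral term is at most
$Cd\|Z\|\,\|\curl v\|$, and
\[
\|g_1\|_{d,\Lambda}+\|g_2\|_\Lambda\le C\,\rB(Z).
\]
On a cube $Q_l$ as in Step~3, we can write
\[
g_1=A^d(W^dZ-\pi_l^d)+\sum_k\theta_k(A^d\pi_l^d-A_k^d\pi_k^d),
\]
and we can replace $\Theta_k$ by $\Theta_k-\Theta_l$ in $g_2$. There,
$|A^d-A_k^d|$ and $|\eff-\eff(dk)|$ are at most $C\varpi(d)$ on the support
of $\theta_k$. Hence \eqref{eq:size}--\eqref{eq:Wpi} give
$\|g_1\|_{d,Q_l}+\|g_2\|_{Q_l}\le C\epsilon_l$. Summation over $l$ proves
\eqref{eq:P3}.\qed

\section{Proof of Theorem \ref{thm:rates}}\label{sec:rates}

In this section $\eff$ is Lipschitz and $\varpi(d)\le Cd$. We normalize
$\|J\|_{H(\dive)}=1$.

\subsection{Lipschitz domains}

The second assertion of (a) is \eqref{eq:cea} with $Z=\cE$, combined with
\eqref{eq:IB}. In general $\cE$ need not belong to $X^d$, so for the first
assertion we modify it near $\pa\Omega$. Write
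\[
\cE=w+\na p,\qquad w=R\cE,\qquad p=\Phi\cE=p_1+p_0,
\]
where $p_1$ is harmonic and $p_0\in H^1_0(\Omega)$. Put $F=w+\na p_1$.

\emph{Step 1: the field $F$.} We use two classical facts about the
nontangential maximal function $\mathcal N$ in a bounded Lipschitz domain.
The first is the regularity estimate for harmonic functions \cite{JK,Mi},
\[
\|\mathcal N(\na p_1)\|_{L^2(\pa\Omega)}\le C\|p_1\|_{H^1(\pa\Omega)} .
\]
The second is Carleson's inequality. If a measure $\kappa$ on $\Omega$ has
mass at most $Mr^2$ in each ball of radius $r$ centered on $\pa\Omega$, then
$\int|f|^2\dd\kappa\le CM\|\mathcal Nf\|^2_{L^2(\pa\Omega)}$ for continuous
$f$.

For $t\ge d$, the restriction of $m^d$ to $\Omega_t$ has this property with
$M=Ct$. Indeed, a ball of radius $r\le d$ has mass at most $Cdr^2$. For
$r>d$, the part of $\Omega_t$ in the ball is covered by $Ctr^2d^{-3}$ cubes
of side $d$, each of mass at most $Cd^3$. Together with \eqref{eq:trace2},
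this shows that $F\in X^d$ and
\begin{equation}\label{eq:F}
\|\na p_1\|_{d,\Omega_t}+\|F\|_{d,\Omega_t}\le C\sqrt t\qquad(t\ge d\ge0).
\end{equation}
The case $d=0$ and a dyadic decomposition give $\|\rho^{-\alpha}F\|\le
C_\alpha$ for $\alpha<1/2$.

\emph{Step 2: a weighted estimate for $p_0$.} Testing the homogenized
equation with gradients gives
\[
\dive(\eff\na p_0)=f-\dive(\eff F),\qquad f=(i\omega)^{-1}\dive J .
\]
Following Ne\v cas \cite{Ne}, we use the weight $\psi=(\rho+t)^{-\alpha}$,
where $t>0$. It satisfies $|\na\psi|\le\alpha\psi/\rho$. For small $\alpha$,
Hardy's inequality applied to $\psi p_0$ gives
$\|\psi p_0/\rho\|\le C\|\psi\na p_0\|$. We test with $\psi^2\bar p_0$ and
use (A2) for $\eff$:
\[
c\|\psi\na p_0\|^2\le C\alpha\|\psi\na p_0\|^2
+C(\|\psi F\|+\|\psi\rho f\|)\,\|\psi\na p_0\| .
\]
Fix $\alpha\in(0,1/2)$ so small that the first term can be absorbed. Then
$\|\psi\na p_0\|+\|\psi p_0/\rho\|\le C$ uniformly in $t$. Since
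$\psi\ge(2t)^{-\alpha}$ on $\Omega_t$,
\begin{equation}\label{eq:p0}
\|\na p_0\|_{\Omega_t}+t^{-1}\|p_0\|_{\Omega_t}\le Ct^\alpha .
\end{equation}

\emph{Step 3: second derivatives.} The function
$\dive(\eff\na p)=f-\dive(\eff w)$ is bounded in $L^2$. On a ball $B$ of
radius $r$ with $2B\subset\Omega$, the interior estimate reads
\[
\|\na^2p\|_B\le C\big(r^{-1}\|\na p\|_{2B}+\|\dive(\eff\na p)\|_{2B}\big).
\]
The analogous estimate holds for the harmonic function $p_1$. By \eqref{eq:F}
and \eqref{eq:p0}, the norms of $\na^2p$ and $\na^2p_1$ on
$\{t\le\rho<2t\}$ are thus at most $Ct^{\alpha-1}$. Summing over $t=2^jd$
gives
\begin{equation}\label{eq:hess}
\|\na^2p_0\|_{\Omega\setminus\Omega_d}
+\|\na^2p_1\|_{\Omega\setminus\Omega_d}\le Cd^{\alpha-1}.
\end{equation}

\emph{Step 4: conclusion.} Let $\zeta$ be smooth, equal to $0$ on $\Omega_d$
and to $1$ outside $\Omega_{2d}$, with $|\na^j\zeta|\le Cd^{-j}$ for
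$j\le2$. Set $Z=F+\na(\zeta p_0)$. The difference $\cE-Z=\na((1-\zeta)p_0)$
has zero curl and zero boundary trace, so $\|\cE-Z\|_{X^0}\le Cd^\alpha$ by
\eqref{eq:p0}. By \eqref{eq:p0} and \eqref{eq:hess},
$d\|\na^2(\zeta p_0)\|\le Cd^\alpha$ and $\rI(Z)\le Cd^\alpha$. Finally,
\eqref{eq:F}, \eqref{eq:p0} and \eqref{eq:trace} give
$\rB(Z)\le Cd^\alpha$. Part (a) now follows from \eqref{eq:cea}.\qed

\subsection{Smooth domains}

Let $\Omega$ be of class $C^{1,1}$. We consider sources of the form
\begin{equation}\label{eq:ell}
\ell(v)=\int_\Omega(G_1\cdot v+G_2\cdot\curl v)\dd x,\qquad
\|G_1\|_{H(\dive)}+\|G_2\|\le1 .
\end{equation}

\begin{lemma}\label{lem:reg}
If $u\in X^0$ solves $a^0(u,\cdot)=\ell$, then $\|u\|_{H^1}\le C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:stab}, $\|u\|_{X^0}\le C$. Write $u=w+\na p$ as in
\eqref{eq:decomp}, and put $D=\omega^2\eff u+G_1$. Testing with $\na\psi$,
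for $\psi\in C^\infty(\overline\Omega)$, gives
\[
\int_\Omega D\cdot\na\psi\dd x
+i\omega\lambda\int_{\pa\Omega}u_T\cdot\na_T\psi\dd o_x=0 .
\]
Hence $\dive D=0$ in $\Omega$, and
$i\omega\lambda\dive_Tu_T=D\cdot\nu$ is bounded in $H^{-1/2}(\pa\Omega)$.
The field $w_T$ is bounded in $H^{1/2}(\pa\Omega)$. So
$\Delta_Tp=\dive_T(u_T-w_T)$ is bounded in $H^{-1/2}(\pa\Omega)$.

The metric of $\pa\Omega$ is Lipschitz, so $1-\Delta_T$ is an isomorphism
$H^1\to H^{-1}$ and $H^2\to L^2$. By interpolation,
$\|p\|_{H^{3/2}(\pa\Omega)}\le C$. Also,
\[
\dive(\eff\na p)=-\omega^{-2}\dive G_1-\dive(\eff w)
\]
is bounded in $L^2$. After multiplication by $\tau-i$, this operator is
strongly elliptic with Lipschitz coefficients. In a $C^{1,1}$ domain, the
Dirichlet problem for such an operator with data in $L^2\times H^{3/2}$ has
$H^2$ regularity \cite[Theorem~4.18]{McL}. Thus $\|p\|_{H^2}\le C$.
\end{proof}

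\begin{proof}[Proof of Theorem~\ref{thm:rates}(b)]
Lemma~\ref{lem:reg} gives $\|\cE\|_{H^1}\le C$, so $\cR^d\le C\sqrt d$ by
part (a). Put $e=E^d-W^d\cE$. By \eqref{eq:P3} and \eqref{eq:IB},
\begin{equation}\label{eq:res}
|a^d(e,v)|\le C\big(d\|v\|_{X^d}+\sqrt d\,\|v\|_{d,\Lambda}\big)
\qquad\forall v\in X^d .
\end{equation}
In particular, $\|e\|_{X^d}\le C\sqrt d$.

Given $\ell$ as in \eqref{eq:ell}, let $v^d$ and $v^0$ solve
$a^d(\cdot,v^d)=\ell$ and $a^0(\cdot,v^0)=\ell$. The argument just given,
applied to the transposed forms, shows that $\|v^0\|_{H^1}\le C$ and
$\|v^d-\widetilde W^dv^0\|_{X^d}\le C\sqrt d$. By \eqref{eq:P2} and
\eqref{eq:IB}, it follows that $\|v^d\|_{d,\Lambda}\le C\sqrt d$. Taking
$v=v^d$ in \eqref{eq:res} gives $|\ell(e)|\le Cd$, that is,
\begin{equation}\label{eq:dual}
\|\curl e\|+\|e\|_*\le Cd .
\end{equation}
Since $\curl e=i\omega\mu(H^d-\cH)$ and $\|W^d\cE-\cE\|_*\le Cd$, the first
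two estimates of order $d$ follow.

It remains to prove the interior estimate. By \eqref{eq:dual} and the Riesz
representation theorem in $H(\dive;\Omega)$, we have $e=w_0+\na p_0$ with
$\|w_0\|+\|p_0\|\le Cd$. Also $\|\curl w_0\|\le Cd$. Applying
\eqref{eq:decomp} to $w_0$, we obtain
\[
e=w+\na p,\qquad\|w\|_{H^1}+\|p\|\le Cd,\qquad\|\na p\|\le C .
\]
Then \eqref{eq:trace2} gives $\|w\|_d+\|p\|_d\le Cd$.

Choose a real $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$. We may
assume that $d$ is so small that $\zeta=0$ on $\Lambda$. With
$v=\na(\zeta^2\bar p)$, estimate \eqref{eq:res} gives
$|b^d(e,v)|\le Cd\|v\|_d$. Hence
\[
|b^d(\na p,v)|\le Cd\,\|v\|_d\le Cd\,(\|\zeta\na p\|_d+d).
\]
On the other hand, (A2) gives
$|b^d(\na p,v)|\ge c\|\zeta\na p\|_d^2-Cd\|\zeta\na p\|_d$. Therefore
$\|\zeta\na p\|_d\le Cd$, and so $\|e\|_{d,\Omega'}\le Cd$. The first part of
\eqref{eq:P2} finishes the proof.
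\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Here the sheets are flat and the parameters are scalar, so $a^d$ is
symmetric. We write $s=i\sigma/\omega$.

\subsection{Lossless sheets}

The nonzero numbers $\e$ and $s$ lie in the closed upper half-plane. If
neither is real, (A2) holds with $\tau=0$. If one is real, it holds with a
small $\tau$ of the same sign as that number, unless the other is real and of
the opposite sign. In this remaining case (A2) clearly fails, and
$q=s/\e<0$.

Since $\xi\tanh(\xi/2)$ increases from $0$ to $\infty$, there is $\xi>0$ with
$q\xi\tanh(\xi/2)=-2$. Define
\[
G(t)=\sinh\big(\xi(\tfrac12-t)\big)\quad\text{for }0\le t\le1,\qquad
G(t+1)=-G(t).
\]
The function $G$ is continuous, and at $t=0$ its derivative jumps by
$-2\xi\cosh(\xi/2)=q\xi^2G(0)$. Thus
\begin{equation}\label{eq:KP}
G''=\xi^2G\Big(1+q\sum_{j\in\Z}\delta_j\Big).
\end{equation}
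Write $x=(x',x_3)$. Choose smooth $\zeta_1(x')$ and $\zeta_2(x_3)$ whose
product is a nonzero element of $C_c^\infty(\Omega)$. With
$\beta=\omega^2\mu\e$, set
\begin{gather*}
F=\zeta_1e^{i\xi x_1/d},\qquad g=d\,\zeta_2G(x_3/d),\qquad
w=d^2\xi^{-2}\zeta_2G'(x_3/d),\\
u^d=\na(Fg)+\beta Fw\,e_3 .
\end{gather*}
Then $u^d\in X^d$ has compact support. Its first component is
$i\xi\zeta_1\zeta_2e^{i\xi x_1/d}G(x_3/d)+O(d)$, so $\|u^d\|\ge c>0$ for
small $d$. In the sense of distributions,
\begin{multline*}
\curl\curl u^d-\beta\big(u^d+qd\,u^d_T\delta_{\Sigma^d}\big)\\
=\beta\Big((w'-g-qd\,g\,\delta_{\Sigma^d})\na'F,\;
-w\Delta'F-Fg'-\beta Fw\Big).
\end{multline*}
By \eqref{eq:KP}, the factor in front of $\na'F$ equals
$d^2\xi^{-2}\zeta_2'G'(x_3/d)$, while $\na'F=O(d^{-1})$. Both $-w\Delta'F$
and $Fg'$ equal $F\zeta_2G'(x_3/d)+O(d)$, and $Fw=O(d^2)$. So the right-hand
side is a bounded function $\mu f^d$ with $\|f^d\|\le Cd$. By
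Lemma~\ref{lem:dense}, $a^d(u^d,v)=\int f^d\cdot v\dd x$ for all $v\in X^d$.

Any solution of \eqref{eq:weak} therefore satisfies
\[
\omega\Big|\int_\Omega J\cdot u^d\dd x\Big|=|a^d(u^d,E^d)|\le Cd\,\|E^d\| .
\]
Since $\|u^{d_n}\|/d_n\to\infty$, the uniform boundedness principle provides
$J\in L^2$ for which $d_n^{-1}\int J\cdot u^{d_n}\dd x$ is unbounded. This
proves (a).\qed

\medskip
If $\e>0$ and $-1<q<0$, then $\eff=\e\diag(1+q,1+q,1)$ is positive definite.
The homogenized problem is then well posed, by Theorem~\ref{thm:stab} with
$S=\emptyset$, and yet homogenization fails.

\subsection{Optimality of the rates}

Take $\sigma=1$ and a smooth nonconstant periodic $\e(y_3)$ with $\Im\e>0$.
The cell problem gives
\[
\Pi=\diag(1,1,1+\kappa(y_3)),\qquad
\kappa=\frac1\e\Big(\int_0^1\frac{\mathrm dt}{\e(t)}\Big)^{-1}-1\not\equiv0 .
\]
Let $\Omega$ be smooth and equal to $\{x_1>0\}$ near the origin. Choose real
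nonzero cutoffs $\zeta(x_2,x_3)$ and $\zeta_1\in C_c^\infty(\Omega)$, and a
smooth $g(x_1)$ with $g(0)=1$ and $g'(0)=-i\omega\mu\lambda$. The functions
$\zeta$ and $g$ have small support near the origin. The field
\[
\cE=\zeta g\,e_3+\zeta_1e_1
\]
satisfies the impedance condition, so it is the homogenized solution for a
smooth $J$. Uniformly in $\Omega$,
\begin{equation}\label{eq:ME}
\cM^d\cE=\cE+\kappa(x_3/d)\cE_3e_3+O(d).
\end{equation}
Each lower bound comes from a test field, \eqref{eq:ME} and
Theorem~\ref{thm:conv}.

First, choose a smooth periodic $\vartheta$ with mean zero and
$c_0=\int_0^1\e\vartheta\dd t+s\vartheta(0)\ne0$. For
$v=\zeta_1\vartheta(x_3/d)e_1$, the identity $a^d(E^d,v)=a^0(\cE,v)$ gives
\[
i\omega\int_\Omega(H^d-\cH)\cdot\curl v\dd x
=\omega^2\big(b^d(E^d,v)-b^0(\cE,v)\big)
\to\omega^2c_0\int_\Omega\zeta_1^2\dd x\ne0 .
\]
Since $\|\curl v\|\le C/d$, we get $\|H^d-\cH\|\ge cd$.

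Second, the field $G=d\,\overline{\kappa(x_3/d)\cE_3}\,e_3$ is bounded in
$H(\dive)$, and
\[
d^{-1}\int_\Omega(E^d-\cE)\cdot G\dd x
\to\|\kappa\|_{L^2(0,1)}^2\|\cE_3\|^2\ne0 .
\]
Hence $\|E^d-\cE\|_*\ge cd$.

Third, take $\phi\in C_c^\infty(\R)$ with $\phi(0)=1$, and put
$v=\zeta\,\phi(x_1/d)\,\overline{\kappa(x_3/d)}\,e_2$. This field is bounded,
and $\curl v$ has norm $O(1)$ in $L^1$ and $O(d^{-1/2})$ in $L^2$. The curl
and the boundary trace of $E^d-\cE$ tend to zero in $L^2$. By Green's
formula, $\int(E^d-\cE)\cdot\curl v\dd x\to0$. On the other hand,
\eqref{eq:ME} gives
\[
\int_\Omega(\cM^d\cE-\cE)\cdot\curl v\dd x
\to-\|\kappa\|_{L^2(0,1)}^2\int_{\R^2}\zeta^2\ne0 .
\]
Subtracting, we find $\|E^d-\cM^d\cE\|\ge c\sqrt d$. This proves (b).\qed

\subsection{Edges of the domain}

Let $\e=1$ and $s=-5+i\eta$ with $\eta>0$ small. Then $\Re\sigma>0$, the
corrector vanishes, and $\eff=\diag(a,a,1)$ with $a=-4+i\eta$. Let $\Omega$
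be a cube that coincides with the wedge $\{x_3>|x_1|\}$ near the origin.

Let $\kappa$ be the root of $a\kappa^2+1=0$ close to $1/2$; it has
$\Im\kappa>0$. Using principal branches, put
\[
L=\log(1+\kappa)-\log(1-\kappa),\qquad\gamma=\frac{i\pi}L,\qquad
U=(x_3+\kappa x_1)^\gamma+(x_3-\kappa x_1)^\gamma .
\]
Then $\dive(\eff\na U)=0$ in the wedge, and $U$ vanishes on both faces
because $e^{\gamma L}=-1$. We have $\Re\gamma=\pi\Im L/|L|^2>0$. As
$\eta\to0$, $L\to\log3$ and $\Re\gamma\to0$. Fix $\eta$ so that
$\Re\gamma<\min(\alpha,1)$.

Let $\zeta$ be a cutoff of small support, equal to $1$ near the origin. Since
$\Re\gamma>0$, we have $\zeta U\in H^1_0(\Omega)$. So $\cE=\na(\zeta U)$ is
the homogenized solution for $J=i\omega\eff\cE$. The divergence of $J$ is in
$L^2$ and vanishes near the origin.

Let $U_d(x)$ be the mean of $U$ over $B_d(x)$, where this ball lies in the
wedge. Then $U_d(x)=d^\gamma U_1(x/d)$. At $(x_1,x_3)=(0,t)$,
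\[
\Delta U=2(1+\kappa^2)\gamma(\gamma-1)t^{\gamma-2}\ne0,
\]
while $\na\Delta U=O(t^{\Re\gamma-3})$ within distance $1$. Hence
$\Delta U_1\ne0$ at $(0,n+\frac12)$ for a large integer $n$. Choose a smooth
$\psi$, supported within distance $\frac14$ of this point, with
$\int\psi\Delta U_1\ne0$. Put
\[
\psi^d(x)=\psi(x_1/d,x_3/d)\,\zeta_0(x_2),
\]
where $\zeta_0\ge0$ is a nonzero cutoff supported near $0$.

For small $d$, the support of $\psi^d$ meets neither the sheets nor the
support of $\dive J$. Testing \eqref{eq:weak} with $\na\psi^d$ therefore
gives $\int E^d\cdot\na\psi^d\dd x=0$. On this support $\cM^d\cE=\na U_d$, so
\[
\int_\Omega(E^d-\cM^d\cE)\cdot\na\psi^d\dd x
=d^\gamma\int_\R\zeta_0\int_{\R^2}\psi\Delta U_1 .
\]
Since $\|\na\psi^d\|\le C$, we conclude that
$\|E^d-\cM^d\cE\|\ge cd^{\Re\gamma}$. This proves (c).\qed

\section{Conclusion and discussion}\label{sec:concl}

The effective permittivity of \cite{MMM} describes a plasmonic crystal
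whenever the host and the sheets satisfy the half-plane condition. In a
smooth sample the error is of first order, apart from a boundary layer in the
electric field. The counterexamples show two ways in which the description
can mislead. Lossless sheets carry short plasmons that $\eff$ does not
record. With weak loss and an indefinite $\Re\eff$, the field can concentrate
at an edge of the sample and make the convergence very slow.

Some questions remain. We have shown that (A2) is necessary only for flat
sheets with constant scalar parameters; for other geometries, lossless
homogenization may hold in gaps of the plasmon spectrum. We have not found
the best $\alpha$ for a given Lipschitz domain and material. The threshold
$d_0$ comes from a compactness argument, and we do not track how the
constants depend on the loss. Magnetic hosts and sheets are not treated.

\appendix

\section{Proof of Lemma \ref{lem:dense}}

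By a partition of unity, we may assume that $v$ is supported in one chart and
that $\Gamma$ is the graph of $h$ over $D$. The supports of the
approximations can be adjusted at the end by a cutoff.

Apply \eqref{eq:decomp} on a large ball and multiply by a cutoff equal to $1$
on $\operatorname{supp}v$. This gives $v=w+\na p$, with $w$ and $p$ in $H^1$
and supported in the chart. The field $w$ can be mollified, since the trace
is continuous on $H^1$.

We have $(\na p)_T=v_T-w_T\in L^2(\Gamma)$, so $g(y')=p(y',h(y'))$ belongs to
$H^1(D)$. Extend it to $g\in H^1(\R^2)$. Put $p_1(y)=\zeta(y)g(y')$, where
$\zeta\in C_c^\infty$ equals $1$ near $\operatorname{supp}p$. Mollifying $g$
approximates $p_1$ both in $H^1(\R^3)$ and in $H^1(\Gamma)$.

The remainder $r=p-p_1$ has zero trace on $\Gamma$. Pass to the bi-Lipschitz
coordinates $(y',y_3-h(y'))$. After an arbitrarily small translation in $y'$,
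the trace of $r$ vanishes on a planar neighborhood of $\overline D$. Let
$\zeta_1(y')$ be a Lipschitz cutoff supported in that neighborhood and equal
to $1$ near $\overline D$. Then $\zeta_1r$ has zero trace on the whole plane,
so it is an $H^1$ limit of functions that vanish near the plane. The function
$(1-\zeta_1)r$ already vanishes near $\overline D\times\{0\}$.

Thus $r$ is an $H^1$ limit of compactly supported functions that vanish near
$\overline\Gamma$. We mollify these in the original coordinates. Their
gradients, like $\na r$, have zero tangential trace on $\Gamma$. This proves
the first assertion.

For the second, let $v\in X^0$. Extend $Rv$ and $\Phi v$ to compactly
supported elements of $H^1(\R^3)$, and apply the first assertion with
$\Gamma=\pa\Omega$.\qed

\section{Proof of Lemma \ref{lem:unique}}

If $\tau\le0$, the claim follows from \eqref{eq:gard}. Let $\tau>0$. The
imaginary part of $a^0(u,\bar u)=0$ and passivity give $u_T=0$ on $\pa\Omega$
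and $(\Im\eff)u=0$ in $\Omega$. Hence $\eff u=Mu$, where
\[
M=\Re\eff+\tau^{-1}\Im\eff
\]
is Hermitian, positive definite and, by (A3), Lipschitz. Extend $M$ to $\R^3$
with these properties, and extend $u$ by zero. Then $u\in H(\curl;\R^3)$, and
the weak formulation gives
\[
\curl\curl u=\omega^2\mu Mu,\qquad\dive(Mu)=0\qquad\text{in }\R^3 .
\]
The field $h=\curl u$ is in $H^1$, since its curl and divergence are in
$L^2$. So is $u$, by \eqref{eq:decomp} and interior $H^2$ regularity for
$\dive M\na$.

As in \cite{NW}, we reduce the system to scalar equations. Differentiating
$\dive(Mu)=0$ gives
\[
\dive(M\na u_j)=\dive\big(M(\na u_j-\pa_ju)-(\pa_jM)u\big),
\]
where $|\na u_j-\pa_ju|\le C|h|$. Write $M=a+ib$, with $a$ real symmetric and
$b$ real antisymmetric. Antisymmetry gives
$\dive(b\na u_j)=-\sum_{k,l}\pa_k((\pa_lb_{kl})u_j)$. Also
$-\Delta h=\omega^2\mu\curl(Mu)$. Altogether,
\begin{equation}\label{eq:system}
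\dive(a\na u_j)=\dive F_j,\qquad\Delta h_j=\dive G_j,\qquad
|F_j|+|G_j|\le C(|u|+|h|).
\end{equation}

We use the classical Carleman estimate for a real symmetric, uniformly
elliptic, Lipschitz matrix $a$ \cite{Ho,Le}. Fix a ball
$B\supset\overline\Omega$, and put
$\|w\|_{(s)}=\|\exp(se^{\beta x_1})w\|_{L^2}$. For each sufficiently large
$\beta$, there are $C$ and $s_0$ such that
\begin{equation}\label{eq:carleman}
s^{3/2}\|w\|_{(s)}\le C\|\dive(a\na w)\|_{(s)},\qquad
w\in C_c^\infty(B),\quad s\ge s_0 .
\end{equation}
We fix a $\beta$ that works for both $a$ and the identity.

Now suppose that $w\in H^1$ and $F\in L^2$ are supported in
$\overline\Omega$, and that $\dive(a\na w)=\dive F$. Testing with the squared
weight times $\bar w$ gives
\begin{equation}\label{eq:cacc}
\|\na w\|_{(s)}\le C(s\|w\|_{(s)}+\|F\|_{(s)}).
\end{equation}
Let $w_t$ be the mollification of $w$ at the scale $t=\epsilon/s$, with
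$0<\epsilon\le1$. The weight varies by a bounded factor on balls of radius
$t$. The usual mollifier bounds and Friedrichs' commutator lemma therefore
give
\[
\|w-w_t\|_{(s)}\le Ct\|\na w\|_{(s)},\qquad
\|\dive(a\na w_t)\|_{(s)}\le C(t^{-1}\|F\|_{(s)}+\|\na w\|_{(s)}).
\]
Applying \eqref{eq:carleman} to $w_t$ and using \eqref{eq:cacc}, we obtain
\[
\|w\|_{(s)}\le C(\epsilon+s^{-1/2})\|w\|_{(s)}
+C\epsilon^{-1}s^{-1/2}\|F\|_{(s)} .
\]
For a small fixed $\epsilon$ and large $s$, this yields
$\|w\|_{(s)}\le Cs^{-1/2}\|F\|_{(s)}$. We apply this bound to each equation
in \eqref{eq:system} and add:
\[
\|u\|_{(s)}+\|h\|_{(s)}\le Cs^{-1/2}(\|u\|_{(s)}+\|h\|_{(s)}).
\]
Taking $s$ large gives $u=0$.\qed

\end{document}
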